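\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Av}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\tE}{\widetilde E}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\begin{document}

\title{Self-similar tiling systems, joinings and expansion maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two self-similar tiling systems with multiplicatively independent stretching factors can be correlated only through their eigenfunctions. Every joining is relatively independent over the Kronecker factors, every common measurable factor has pure point spectrum, and every common topological factor is equicontinuous. The statement on joinings is a case of a theorem valid for all pairs of self-similar tiling systems, and it also holds for primitive substitution subshifts. Moreover, a common non periodic tiling factor forces the expansion maps themselves to have a common power.
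\end{abstract}

\maketitle

\section{Introduction}

How much can two self-similar tiling systems share when they are generated by unrelated similarities? Cortez and Durand \cite{CD} proved that they cannot share a non periodic tiling factor if the stretching factors are multiplicatively independent. Holton, Radin and Sadun \cite{HRS} had earlier treated conjugacies, for the action of the Euclidean group. Other common factors do occur: non periodic substitutions of constant lengths $2$ and $6$ both factor onto the $2$-adic odometer. We prove that rotations of this kind account for all common factors, and even for all joinings.

Throughout, $S_1$ and $S_2$ are primitive tile substitutions in $\RR^d$ satisfying the Finite Pattern Condition. Their expansion maps are similarities $M_i=\lambda_iO_i$, with $\lambda_i>1$ and $O_i$ orthogonal. Their tiling systems are $(\Omega_i,\RR^d)$, with unique invariant probability measures $\mu_i$. The set
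$$
W=\{\xi\in\RR^d:\ \text{there are $p,q\ge1$ such that } M_1^{kp}\xi=M_2^{kq}\xi \text{ for all } k\in\ZZ\}
$$
is a linear subspace, and we put $E=W^\perp$. We call $M_1$ and $M_2$ {\em independent} if $E=\RR^d$. This holds whenever $\lambda_1$ and $\lambda_2$ are multiplicatively independent. For $d\le2$ it holds exactly when $M_1$ and $M_2$ have no common positive power. Let $P_E$ be the orthogonal projection onto the closed span of the eigenfunctions of the action of $E$. Our main result needs no hypothesis on the pair $M_1,M_2$.

\begin{theo}\label{main}
For every joining $\rho$ of $\Omega_1$ and $\Omega_2$, and all $f\in L^2(\mu_1)$, $g\in L^2(\mu_2)$,
$$
\int f(x)\overline{g(y)}\,d\rho(x,y)=\int P_Ef(x)\,\overline{P_Eg(y)}\,d\rho(x,y).
$$
\end{theo}

\begin{coro}\label{cor}
Suppose that $M_1$ and $M_2$ are independent. Then every joining of $\Omega_1$ and $\Omega_2$ is relatively independent over their Kronecker factors, and every common measurable factor has pure point spectrum. The two systems are disjoint if and only if they have no common non zero eigenvalue. In that case $\Omega_1\times\Omega_2$ is minimal and uniquely ergodic.
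\end{coro}

For topological factors we obtain the following. Its second part contains the theorem of \cite{CD}.

\begin{theo}\label{top}
Let $(Z,\RR^d)$ be a compact metric system which is a topological factor of both $\Omega_1$ and $\Omega_2$.
\begin{enumerate}
\item[(i)] If $M_1$ and $M_2$ are independent, then $Z$ is equicontinuous.
\item[(ii)] If $Z$ is the orbit closure of a non periodic tiling, then $M_1^p=M_2^q$ for some $p,q\ge1$.
\end{enumerate}
\end{theo}

The method also applies to substitutions on words, of constant length or not.

\begin{theo}\label{words}
Every joining of two primitive substitution subshifts with multiplicatively independent Perron eigenvalues is relatively independent over their Kronecker factors.
\end{theo}

These questions go back to the theorems of Cobham \cite{Co} and Semenov \cite{Se} on sets recognizable in two bases. Cobham's theorem has since been extended to all substitutive sequences by Durand \cite{Du}, and to the Gaussian integers by Bustos-Gajardo, Fokkink and Yassawi \cite{BFY}. Chiera and Safer have recently treated number fields \cite{CS1} and expanding similarities of a lattice \cite{CS2}. The criterion in \cite{CS2} is a rational counterpart of our independence condition, and for lattice substitutions Theorem \ref{top}(ii) is close to their results. These works do not need primitivity, but they concern one finitely valued configuration generated exactly in two ways. For automatic sequences, agreement on a set of density one is studied in \cite{BK,Ko}. On the ergodic side, Kamae \cite{Ka} proved mutual singularity of spectra for certain systems given by sums of digits in different bases. Spectral singularity cannot give Theorem \ref{main}, because both systems may have a Lebesgue component.

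Section \ref{defs} contains the background. In Section \ref{generic} we prove a disjointness property of $\Omega_1$ and $t\Omega_2$, for almost every limit $t$ of the maps $M_1^{-n}M_2^m$. This does not immediately help, since a given joining may tend to the product measure under renormalization. In Section \ref{local} we therefore turn disjointness into an inequality which is stable under perturbations of $t$ and uniform over all functions of a given range. In Section \ref{proofmain} we sum this inequality over the scales and obtain Theorems \ref{main} and \ref{words}. Theorem \ref{top} is proved in Section \ref{prooftop}. Section \ref{examples} shows that it fails for self-affine tilings, and states what we leave open.

\section{Definitions and background}\label{defs}

\subsection{Tiling systems}
Tiles are labelled compact subsets of $\RR^d$, each equal to the closure of its interior. A tiling uses finitely many tiles up to translation. As in \cite{CD}, $x+s$ is the tiling $x$ with every tile moved by $-s$. Let $B_R$ be the closed ball of radius $R$ about $0$, and let $x[R]$ be the patch of tiles of $x$ which meet $B_R$. Two tilings $x,x'$ are close if $(x+s)[R]=x'[R]$ with $s$ small and $R$ large. The Finite Pattern Condition (FPC) asks for finitely many patches of bounded diameter up to translation. We write $tx$ for the image of $x$ under an invertible linear map $t$.

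Let $X$ be a minimal tiling system with the FPC. For each $R$ there is $L(R)$ such that, for all $x,x'\in X$, some $s\in B_{L(R)}$ satisfies $(x+s)[R]=x'[R]$. A function on $X$ has {\em range $R$} if it is bounded, Borel, and depends only on $x[R]$. Thus
\begin{equation}\label{rep}
\text{a function of range $R$ which vanishes on a set $x+B_{L(R)}$ is zero.}
\end{equation}
We call $v$ a {\em return vector} if some tiling of $X$ contains a tile together with its translate by $v$. By the FPC, the return vectors generate a finitely generated group.

Let $X_k$ and $X$ be minimal, uniquely ergodic tiling systems with the FPC. We write $X_k\to X$ if there are homeomorphisms $\iota_k:X\to X_k$ and numbers $\eps_k\to0$ such that:
\begin{itemize}
\item for each $R$ and all large $k$, the patch $x[R+1]$ determines $(\iota_kx)[R]$;
\item for each $x$ and $k$ there is a bijection $s\mapsto s'$ of $\RR^d$ with $\iota_k(x+s)=\iota_kx+s'$ and $|s'-s|\le\eps_k|s|$.
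\end{itemize}
For example, $t_kX\to tX$ if $t_k\to t$ in $GL_d(\RR)$. If $X_k\to X$, then for each $R$ one value of $L(R)$ serves all the $X_k$. Moreover $\iota_k^{-1}(\iota_kx+s)\to x+s$ uniformly in $x$. Hence the invariant measures of the $X_k$, pulled back to $X$, converge to that of $X$.

\subsection{Substitution tiling systems}
Let $S$ be a primitive substitution with the FPC and expansion $M=\lambda O$. Its tiling system $\Omega$ consists of the tilings whose patches all appear in iterates of the prototiles. We use the following known facts. The system $\Omega$ is minimal and uniquely ergodic \cite{So1,LMS}. Tile boundaries have Lebesgue measure zero \cite{Pr}. Every measurable eigenfunction of $(\Omega,\RR^d)$ agrees almost everywhere with a continuous one \cite{So2}.

Replacing $S$ by a power does not change $\Omega$. The map $S:\Omega\to\Omega$ is continuous and onto, $S(x+s)=Sx+Ms$, and $x[R]$ determines $(Sx)[\lambda R]$. In particular, $M$ maps return vectors to return vectors. We do not assume that $S$ is injective, so we work with the uniquely ergodic extension
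$$
\hO=\{x=(x_n)_{n\ge0}\in\Omega^{\NN}: Sx_{n+1}=x_n\},\qquad (x+s)_n=x_n+M^{-n}s .
$$
A function on $\hO$ has {\em range $R$ at level $n$} if it is a function of range $R$ of $x_n$. It then has range $R/\lambda$ at level $n+1$. Such functions, for all $R$ and $n$, are dense in $L^2(\hO)$.

The next lemma is a classical ingredient in the study of eigenvalues (compare \cite{Ho1,So1}).

\begin{lemma}\label{discrete}
Let $V$ be a Euclidean space and let $J_j:V\to\RR^N$, $j\ge0$, be linear maps with $C^{-1}\theta^j|\xi|\le|J_j\xi|\le C\theta^j|\xi|$, where $\theta>1$. If $\delta$ is small enough, then for each $j_0$ the set
$$\{\xi\in V:\dist(J_j\xi,\ZZ^N)<\delta\text{ for all }j\ge j_0\}$$
is uniformly discrete. In particular, $\dist(J_j\xi,\ZZ^N)\to0$ for only countably many $\xi$.
\end{lemma}

\begin{proof}
Take $2\delta C^2\theta<1/2$. Let $\eta$ be the difference of two points of the set, and let $j\ge j_0$. If $|J_j\eta|<2\delta$, then $|J_{j+1}\eta|<1/2$, so $|J_{j+1}\eta|=\dist(J_{j+1}\eta,\ZZ^N)<2\delta$. Thus $|J_{j_0}\eta|<2\delta$ forces $\eta=0$.
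\end{proof}

\subsection{Spectral measures and joinings}
We refer to \cite{Gl} for this material. Consider a measure preserving action of $\RR^d$ on a standard probability space. Put $e(a)=e^{2\pi ia}$ and $U_sf(x)=f(x+s)$. The spectral measure of $f\in L^2$ is defined by $\langle U_sf,f\rangle=\int e(\xi\cdot s)\,d\sigma_f(\xi)$. Unlabelled norms of functions are $L^2$ norms. An {\em $E$-eigenfunction} with eigenvalue $\xi\in E$ satisfies $U_uf=e(\xi\cdot u)f$ for all $u\in E$. Equivalently, $\sigma_f$ is carried by $\xi+W$.

A {\em joining} of two systems $X$ and $Y$ is an invariant measure $\rho$ on $X\times Y$ with the given marginals. We always write $\Phi:L^2(Y)\to L^2(X)$ for the conditional expectation with respect to $\rho$. It is a contraction and commutes with the $U_s$. Joinings can be lifted to extensions of $X$ and $Y$.

We call two ergodic systems {\em $E$-disjoint} if they have no common non zero $E$-eigenvalue and, for every joining, every function $\Phi g$ is $E$-invariant. This property passes to factors. For $E=\RR^d$ it is the usual disjointness.

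Let $\gamma_r$ be the centered Gaussian measure of covariance $rI$, and put $\Av_r=\int U_s\,d\gamma_{r/2}(s)$. Then $\|\Av_rf\|^2=\int\langle U_sf,f\rangle\,d\gamma_r(s)$. On an ergodic system, $\Av_rf\to\int f$ as $r\to\infty$, in $L^1$ for $f\in L^1$ and in $L^2$ for $f\in L^2$. For $u\in\RR^d$ and a subspace $V$, put
$$
\Delta_uf=U_uf\cdot\bar f,\qquad b_V(f)=(\sigma_f\times\sigma_f)\{(\xi,\xi'):\xi-\xi'\in V\}.
$$
The functional $b_V$ is continuous on $L^2$. It vanishes at $f$ if every translate of $V$ is $\sigma_f$-null. For bounded $\phi$, expanding both sides gives
\begin{equation}\label{sym}
\langle U_s\Delta_u\phi,\Delta_u\phi\rangle=\langle U_u\Delta_s\phi,\Delta_s\phi\rangle .
\end{equation}
The next lemma is an instance of the symmetry of box seminorms \cite{Ho2}.

\begin{lemma}\label{box}
Let $\phi$ be bounded, and suppose that all the $\Delta_u\phi$ are measurable with respect to an ergodic factor. Then
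$$\limsup_{r\to\infty}\int\sigma_{\Delta_s\phi}(V)\,d\gamma_r(s)\le b_V(\phi).$$
\end{lemma}

\begin{proof}
Let $\gamma'$ be a centered Gaussian measure on $V^\perp$. Its Fourier transform is positive and equals $1$ on $V$. By \eqref{sym},
$$
\int\sigma_{\Delta_s\phi}(V)\,d\gamma_r(s)\le\iint\langle U_u\Delta_s\phi,\Delta_s\phi\rangle\,d\gamma'(u)\,d\gamma_r(s)=\int\|\Av_r\Delta_u\phi\|^2d\gamma'(u).
$$
As $r\to\infty$, the right side tends to $\int|\langle U_u\phi,\phi\rangle|^2d\gamma'(u)$. This tends to $b_V(\phi)$ when $\gamma'$ is dilated to infinity.
\end{proof}

\subsection{Relative scales}
If $0\ne\xi\in W$, the corresponding exponents satisfy $\lambda_1^p=\lambda_2^q$, so $p/q$ does not depend on $\xi$. Taking common multiples, we see that $W$ is a subspace and that one pair $(p,q)$ serves all of $W$. Then $M_1^p$ and $M_2^q$ preserve $W$. Passing to powers of $S_1$ and $S_2$ does not change $W$. So we assume from now on that $M_1$ and $M_2$ preserve $W$, and hence $E$.

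Let $G$ be the closure in $\RR_{>0}\times O(d)\times O(d)$ of the group of all
$$\tau_{n,m}=(\lambda_1^{-n}\lambda_2^m,\ O_1^{-n},\ O_2^m),\qquad n,m\in\ZZ.$$
It is an abelian Lie group, which we equip with Haar measure. For $\tau=(c,O,O')\in G$ put $t(\tau)=cOO'$. This similarity preserves $W$ and $E$, and $t(\tau_{n,m})=M_1^{-n}M_2^m$. Let $G_*=\{\tau\in G:1\le c<\lambda_2\}$. Let $m(n)$ be the integer for which $\tau_n:=\tau_{n,m(n)}$ lies in $G_*$.

\begin{lemma}\label{scales}
\begin{enumerate}
\item[(a)] Each $\tau\in G$ is a limit of points $\tau_{n_k,m_k}$ with $n_k,m_k\to+\infty$.
\item[(b)] Let $\mathcal U\subseteq G$ be open and contain more than half of the measure of $G_*$. In every sufficiently long interval of integers, at least half of the $n$ satisfy $\tau_n\in\mathcal U$.
\item[(c)] If $\xi\notin W$, the real analytic map $\tau\mapsto t(\tau)^*\xi$ is not constant on any non empty open set.
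\end{enumerate}
\end{lemma}

\begin{proof}
The group $G/\langle\tau_{0,1}\rangle$ is compact, and $G_*$ is a fundamental domain. The closed subgroup $\{c=1\}$ is open or null, so $G_*$ differs from its interior by a null set. The rotation by $\tau_{1,0}$ on the quotient is minimal and uniquely ergodic. This gives (a) and (b).

For (c), note that $t(\tau\tau_{n,m})=M_1^{-n}t(\tau)M_2^m$. So it suffices to consider the identity component $G^0$. By (a), it contains some $\tau_{p,q}$ with $p,q\ge1$. Suppose that $t(\tau)^*\xi$ is constant on $G^0$, with $\xi\neq0$. Then $(M_1^{-kp}M_2^{kq})^*\xi=\xi$ for all $k\in\ZZ$. Thus $\lambda_1^p=\lambda_2^q$ and $O_1^{kp}\xi=O_2^{kq}\xi$, so $\xi\in W$.
\end{proof}

\section{Disjointness at almost every relative scale}\label{generic}

The following result is analogous to Chaika's theorem that an ergodic transformation is disjoint from almost every interval exchange \cite{Ch}.

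\begin{prop}\label{ae}
Let $X$ be an ergodic $\RR^d$-system. For almost every $\tau\in G$, the systems $X$ and $t(\tau)\Omega_2$ are $E$-disjoint.
\end{prop}

\begin{proof}
We may assume $E\ne\{0\}$ and restrict $\tau$ to a small coordinate ball of $G$. Write $t=t(\tau)$, and let $\mathbf E$ be the average over this ball.

A vector $\xi\in E$ is an $E$-eigenvalue of $t\Omega_2$ exactly when $t^*\xi$ is one of $\Omega_2$. Each system has countably many $E$-eigenvalues. By Lemma \ref{scales}(c), for almost every $\tau$ there is no common non zero one. For these $\tau$, the $E$-eigenfunctions of $X$ with non zero eigenvalue are orthogonal to $L^2(t\Omega_2)$ in every joining. It remains to prove the same orthogonality for $\ker P_E\subseteq L^2(X)$.

Remove from the maximal spectral type of $\ker P_E$ its atoms, then the countably many lines which still have positive measure, then the planes, and so on. This shows that $\ker P_E$ is spanned by countably many functions $f$ of the following kind: $\sigma_f$ is carried by an affine subspace $A$ and vanishes on its proper affine subspaces. Fix such an $f\neq 0$. Since $P_Ef=0$, there is a vector $\xi_0\notin W$ parallel to $A$. Define the subspaces
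$$
V_w=\{\xi:\ \xi\cdot t(\tau)w\text{ does not depend on }\tau\},\qquad V'=\{w\in\RR^d:\xi_0\in V_w\}.
$$
By Lemma \ref{scales}(c), $V'\ne\RR^d$. If $w\notin V'$, no translate of $V_w$ contains $A$, so $b_{V_w}(f)=0$. Below, $m\to\infty$ along a fixed sequence with $O_2^m\to I$.

\medskip\noindent{\em Step 1.} We claim that
\begin{equation}\label{decor}
\lim_{r\to\infty}\limsup_{m}\ \mathbf E\,\|\Av_r\Delta_{tM_2^mw}f\|_1=0\qquad(w\notin V').
\end{equation}
Let $\xi\notin V_w$. The functions $\tau\mapsto\xi\cdot tO_2^mw$ converge in $C^2$ to a non constant analytic function, whose gradient is non zero almost everywhere. Integration by parts away from its critical set gives $\mathbf E\,e(\xi\cdot tM_2^mw)\to0$. So for bounded $\phi$, formula \eqref{sym} and dominated convergence give
$$
\limsup_m\mathbf E\,\|\Av_r\Delta_{tM_2^mw}\phi\|^2\le\int\sigma_{\Delta_s\phi}(V_w)\,d\gamma_r(s).
$$
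Apply Lemma \ref{box}, and let $\phi\to f$ in $L^2$. Since $\|\Delta_uf-\Delta_u\phi\|_1\le\|f-\phi\|(\|f\|+\|\phi\|)$ for all $u$, we obtain \eqref{decor}.

\medskip\noindent{\em Step 2.} Fix $\tau$ and a joining. Lift it to a measure $\rho$ on $X\times\hO_2$, invariant under $(x,y)\mapsto(x+ts,y+s)$. Let $g$ have finite range at level $0$, with $|g|\le1$.

Fix a large $l$. For prototiles $a,b$, let $D=D_{a,b}$ be the set of positions of the tiles of type $a$ in $S_2^l(b)$. By primitivity, $\#D\ge c\lambda_2^{ld}$ with $c>0$. Each translate of $V'$ contains $O(\lambda_2^{l(d-1)})$ points of $D$. Hence the proportion of pairs $w,w'\in D$ with $w-w'\in V'$ is $O(\lambda_2^{-l})$.

For $w\in D$, let $C_w$ be the following event: the origin is interior to a tile of type $a$ of $y_m$, which has position $w$ in the image of a tile of type $b$ of $y_{m+l}$. As $a,b,w$ vary, these events form a partition modulo a null set. Translation of $y$ by $M_2^m(w-w')$ maps $C_{w'}$ onto $C_w$. The measure $c_{a,b}$ of $C_w$ depends neither on $w$ nor on $m$, and $\sum c_{a,b}\#D_{a,b}=1$. On $C_{w'}$ this translation does not change $g$, except on a set of measure $o(1)$, because tile boundaries are null. Choosing $w_0$ in each $D$, we get
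$$
\Big|\int f\bar g\,d\rho\Big|\le\sum_{a,b}\int_{C_{w_0}}\Big|\sum_{w\in D}f\big(x+tM_2^m(w-w_0)\big)\Big|\,d\rho+o(1).
$$
The Cauchy--Schwarz inequality and the invariance of $\rho$ then give
\begin{equation}\label{cs}
\Big|\int f\bar g\,d\rho\Big|^2\le\sum_{a,b}\frac1{\#D}\sum_{w,w'\in D}\int_{C_{w'}}\Delta_{tM_2^m(w-w')}f\,d\rho+o(1).
\end{equation}

The event $C_w$ is a fixed condition on $y_{m+l}$. So for each $s$, the measure of its symmetric difference with its translate by $s$ tends to $0$. The family $(\Delta_uf)_u$ is uniformly integrable, since $2|\Delta_uf|\le|f|^2+U_u|f|^2$. Hence, for fixed $r$ and uniformly in $u$,
$$
\int_{C_w}\Delta_uf\,d\rho=\int_{C_w}\Av_r\Delta_uf\,d\rho+o(1).
$$
For $u=0$, ergodicity of $X$ now yields $\int_{C_w}|f|^2d\rho\to c_{a,b}\|f\|^2$. Therefore each integral on the right of \eqref{cs} has modulus at most $c_{a,b}\|f\|^2+o(1)$. Using this bound when $w-w'\in V'$, we find
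$$
\Big|\int f\bar g\,d\rho\Big|^2\le O(\lambda_2^{-l})\|f\|^2+\inf_{r\in\NN}\liminf_m\sum_{a,b}\ \sum_{w-w'\notin V'}\|\Av_r\Delta_{tM_2^m(w-w')}f\|_1 .
$$
The last term depends neither on $\rho$ nor on $g$. By \eqref{decor} and Fatou's lemma, for almost every $\tau$ it vanishes for all $l$. Letting $l\to\infty$ gives $\int f\bar g\,d\rho=0$.
\end{proof}

\section{Correlations of functions of finite range}\label{local}

Functions of a given range do not form a compact family, since they may oscillate rapidly inside a tile. We shall recover compactness by localizing in frequency and forgetting a phase. The first lemma describes the resulting limits.

\begin{lemma}\label{phase}
Let $H_i,H_i'$, $1\le i\le N$, be bounded functions on a probability preserving $\RR^d$-system, with $H_i'-H_i\perp U_sH_i$ for all $i$ and $s$. Let $\F$ be the factor generated by the products $U_sH_i\cdot\overline{U_{s'}H_j}$, and define $\F'$ in the same way from the $H_i'$. If $\F$ and $\F'$ are ergodic and $E$-disjoint, then all the functions $U_sH_i\cdot\overline{H_j}$ are $E$-invariant.
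\end{lemma}

\begin{proof}
Let $h=H_i'$, and let $\phi$ be a finite linear combination of translates of $H_i$. Then
$$
|\langle h,\phi\rangle|^2\le\|\Av_r(h\bar\phi)\|^2=\int\langle\Delta_sh,\Delta_s\phi\rangle\,d\gamma_r(s).
$$
Here $\Delta_s\phi$ is $\F$-measurable and $\Delta_sh$ is $\F'$-measurable. The conditional expectation of $\Delta_sh$ on $\F$ is $E$-invariant, so the integrand has modulus at most $\|h\|_\infty^2\,\sigma_{\Delta_s\phi}(W)^{1/2}$. By Lemma \ref{box},
$$|\langle H_i,\phi\rangle|^2=|\langle h,\phi\rangle|^2\le\|h\|_\infty^2\,b_W(\phi)^{1/2}.$$
This extends to the closed span of the translates of $H_i$, which contains $\phi=H_i-P_EH_i$. For this function $b_W(\phi)=0$, so $\phi=0$.

Thus $H_i$ is the sum of its projections $H_{i,\xi}$ on the $E$-eigenspaces. If $H_{i,\xi}\neq0$, then $H'_{i,\xi}\ne0$, because $\langle H_i',H_{i,\xi}\rangle=\|H_{i,\xi}\|^2$. Suppose that $H_{i,\xi}$ and $H_{j,\xi'}$ are non zero. Their moduli are $\F$-measurable, so by ergodicity $U_sH_{i,\xi}\cdot\overline{H_{j,\xi'}}\ne0$ for some $s$. This product is $\F$-measurable, so $\xi-\xi'$ is an $E$-eigenvalue of $\F$. The same argument applies to $\F'$. Hence $\xi=\xi'$, and all the $H_i$ lie in one $E$-eigenspace.
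\end{proof}

For a minimal tiling system $X$ with the FPC, let $\tE\supseteq E$ be the largest subspace which leaves invariant every continuous $E$-invariant function of finite range. If $M_1$ and $M_2$ are independent, then simply $\tE=\RR^d$.

\begin{lemma}\label{hull}
For $X=\Omega_1$, the space $\tE$ is $M_1$-invariant and is spanned by return vectors.
\end{lemma}

\begin{proof}
If $\phi$ is continuous, $E$-invariant and of finite range, so is $\phi\circ S_1$. Since $S_1$ is onto, it follows that $M_1\tE\subseteq\tE$.

Choose a finite tuple $\phi$ of such functions, of range $R$, whose closed group of periods has identity component $\tE$. Fix $x$, put $R'=R+L(R+1)$, and let $\mathcal R$ be the relatively dense set of $v$ with $(x+v)[R']=x[R']$. Suppose that $v,v'\in\mathcal R$ and $v-v'\in u+\tE$, with $|u|\le1$. For $|s|\le L(R+1)$ we have
$$\phi(x+v'+s+u)=\phi(x+v+s)=\phi(x+v'+s).$$
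By \eqref{rep}, $u$ is a period of $\phi$, so $u\in\tE$ if $u$ is small enough. Thus $\mathcal R$ has uniformly discrete image in $\RR^d/\tE$.

The points of $\mathcal R$ within distance $L(R')$ of $\tE$ therefore lie in finitely many cosets of $\tE$. Two points of $\mathcal R$ in the same coset differ by a return vector in $\tE$. So these points lie in finitely many cosets of the span of such return vectors. They also come within distance $L(R')$ of every point of $\tE$. Hence this span is $\tE$.
\end{proof}

\begin{prop}\label{key}
Let $X_k\to X$ and $Y_k\to Y$, where $X$ and $Y$ are $E$-disjoint. Let $R>0$ and $L=L(R+3)+2$, where $L(\cdot)$ and $\tE$ refer to $X$. For $h=(h_1,\dots,h_N)$ on $X_k$, let
$$\Lambda_kh=\sum_l\pm U_{u_{k,l}}h_{i_l}$$
be a finite sum whose signs and indices do not depend on $k$, with $u_{k,l}\to u_l\in\tE$. Then for each $\eps>0$ there is $K$ such that
\begin{equation}\label{keyineq}
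\|\Lambda_kh\|^2\le K\|h-\Phi h'\|^2+\eps\big(\|h\|^2+\|h'\|^2\big)
\end{equation}
for all $k\ge K$, all joinings of $X_k$ and $Y_k$, and all $h:X_k\to\CC^N$, $h':Y_k\to\CC^N$ of range $R$ such that $\Lambda_kh$ vanishes on some set $x+B_L$.
\end{prop}

\begin{proof}
{\em Step 1: localization in frequency.} Fix a smooth $\psi$ supported in $B_1$ with $\int|\psi|^2=1$, and put
$$h^\xi=\int\psi(s)e(-\xi\cdot s)\,U_sh\,ds .$$
This operation commutes with $\Phi$ and $\Lambda_k$. Plancherel's theorem gives $\int\|h^\xi\|^2d\xi=\|h\|^2$ for every $h\in L^2$. For $h$ as in the statement, $h^\xi$ has range $R+1$, and $\Lambda_kh^\xi$ vanishes on a set $x+B_{L-1}$.

Let $[\phi]_\xi$ be the supremum over $x$ of the $C^1$ norm of $s\mapsto e(-\xi\cdot s)\phi(x+s)$. For $\phi=h^\xi$, the moduli of this function and of its gradient at $s$ depend only on $(x+s)[R+1]$. So for any one $x$, all their values are attained on a ball whose radius does not depend on $x$, $k$ or $\xi$. Apply the Sobolev inequality on this ball and integrate over $x$. We get
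$$[h^\xi]_\xi^2\le C\sum_{|\alpha|\le d+1}\|h^{\xi,\alpha}\|^2,$$
where $h^{\xi,\alpha}$ is defined like $h^\xi$, with $\partial^\alpha\psi$ in place of $\psi$. The integral of the right side over $\xi$ is $C'\|h\|^2$, with $C'$ independent of $k$ and $h$. The same holds for $h'$.

It therefore suffices to find, for each $\eps>0$, a number $K$ such that
\begin{equation}\label{packet}
\|\Lambda_kh\|^2\le K\|h-\Phi h'\|^2+\eps\big([h]_\xi^2+[h']_\xi^2\big)
\end{equation}
for all $k\ge K$, all $\xi$, all joinings, and all $h,h'$ of range $R+1$ such that $\Lambda_kh$ vanishes on a set $x+B_{L-1}$.

Suppose there is no such $K$. Along a subsequence we then have joinings $\rho_k$, frequencies $\xi_k$ and such functions $h^{(k)},h'^{(k)}$, with
\begin{equation}\label{contra}
[h^{(k)}]_{\xi_k}^2+[h'^{(k)}]_{\xi_k}^2=1,\qquad\|h^{(k)}-\Phi h'^{(k)}\|\to0,\qquad\|\Lambda_kh^{(k)}\|^2\ge\eps .
\end{equation}
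We pass to further subsequences without comment.

\medskip\noindent{\em Step 2: passage to the limit.} Let $(x,y)$ have law $\rho_k$, and let $z$ be independent of $(x,y)$ and uniform on the unit circle. The random functions
$$
s\mapsto z\,e(-\xi_k\cdot s)h^{(k)}(x+s),\qquad s\mapsto z\,e(-\xi_k\cdot s)h'^{(k)}(y+s)
$$
are jointly stationary, uniformly bounded and uniformly Lipschitz. They converge in law to a stationary pair $(H,H')$. By \eqref{contra}, $H_i'(0)-H_i(0)\perp H_i(s)$ for all $i$ and $s$.

On $X\times\RR^d$ consider the matrix valued functions
$$Q_k(x,s)=e(-\xi_k\cdot s)\,h^{(k)}(\iota_kx+s)\,h^{(k)}(\iota_kx)^* .$$
They are uniformly bounded, and uniformly Lipschitz in $s$ and along orbits. For fixed $s$ and large $k$, the function $Q_k(\cdot,s)$ has range $R+2+|s|$. By the Arzel\`a--Ascoli theorem, $Q_k$ converges locally uniformly to a continuous $Q$, with the same bound on the range.

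The process $\big(H(s)H(s')^*\big)_{s,s'}$ has the law of $\big(Q(x+s',s-s')\big)_{s,s'}$ under the invariant measure of $X$. So it is a factor of $X$. In the same way, $\big(H'(s)H'(s')^*\big)_{s,s'}$ is a factor of $Y$. By Lemma \ref{phase}, each $Q(\cdot,s)$ is $E$-invariant almost everywhere, hence everywhere. Being continuous and of finite range, it is $\tE$-invariant.

\medskip\noindent{\em Step 3: the range does not grow along $\tE$.} Fix $x\in X$, and let $F$ be a limit point of the functions $s\mapsto e(-\xi_k\cdot s)h^{(k)}(\iota_kx+s)$. For $u,u'\in\tE$ we have
$$F(u+u')F(u')^*=Q(x+u',u)=Q(x,u)=F(u)F(0)^*.$$
It follows that $F(u)=\chi(u)F(0)$ for a continuous character $\chi$ of $\tE$. Thus $Q(x,u)=\chi(u)Q(x,0)$, and the restriction of $Q(x,\cdot)$ to $\tE$ is determined by its restriction to $\tE\cap B_1$. Hence $Q(\cdot,u)$ has range $R+3$ for every $u\in\tE$.

We may assume that the numbers $e(\xi_k\cdot u_{k,l})$ converge. Then $|\Lambda_kh^{(k)}|^2\circ\iota_k$ converges uniformly to a linear combination $q$ of entries of the matrices $Q(\cdot,u_l-u_{l'})$. So $q$ has range $R+3$. By compactness of $X$, it vanishes on some set $x+B_{L-2}$, and \eqref{rep} gives $q=0$. This contradicts the last inequality in \eqref{contra}.
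\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{words}}\label{proofmain}

We detect eigenvalues by a square summability condition along return vectors, in the spirit of the criteria of \cite{Ho1,So1,BDM}.

\subsection{Proof of Theorem \ref{main}}
We may assume $E\ne\{0\}$. By Lemma \ref{hull}, the return vectors of $\Omega_1$ which lie in $\tE$ generate a group $\Gamma$ which spans $\tE$ and satisfies $M_1\Gamma\subseteq\Gamma$. Choose return vectors $v_1,\dots,v_N$ generating $\Gamma$. Put $R=\lambda_2+\max|v_i|$ and $L=L(R+3)+2$.

Replace $S_1$ by a power so large that $\lambda_1\ge2$ and the image of each prototile contains a ball of radius $L+2$. This changes none of the objects just chosen. For each $i$ there is now $x\in\Omega_1$ with
\begin{equation}\label{bigreturn}
(x+M_1v_i)[L+1]=x[L+1].
\end{equation}
We define $G$ and $\hO_1$ after this replacement, and lift $\rho$ to $\hO_1\times\hO_2$. Since $\Phi$ commutes with $P_E$, it suffices to prove that $\Phi g=P_E\Phi g$ for all $g\in L^2(\hO_2)$.

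For $\phi\in L^2(\rho)$ define the seminorms
$$|\phi|_n=\Big(\sum_{i=1}^N\|U_{M_1^nv_i}\phi-\phi\|^2\Big)^{1/2}.$$
Each $M_1v_j$ is a sum of vectors $\pm v_i$. Telescoping gives identities
\begin{equation}\label{cocycle}
U_{M_1v_j}-I=\sum_l\pm U_{u_l}(U_{v_{i_l}}-I),\qquad u_l\in\Gamma ,
\end{equation}
which remain true when $M_1^n$ is applied to all the vectors. So $|\phi|_{n+1}\le C|\phi|_n$ for a constant $C\ge1$.

\medskip\noindent{\em Step 1: one scale.} Let $\eps>0$. We claim that there are $K$ and a set $\mathcal U$ as in Lemma \ref{scales}(b) with the following property. Let $n$ be large, with $\tau_n\in\mathcal U$. Let $F$ on $\hO_1$ have range $1$ at level $n$, and let $F'$ on $\hO_2$ have range $1$ at level $m(n)$. Then
\begin{equation}\label{onescale}
|F|_{n+1}\le\eps\big(|F|_n+|F'|_n\big)+K|F-\Phi F'|_n .
\end{equation}

Put $t_n=t(\tau_n)$. Translation by $M_1^ns$ acts on the pair $(x_n,t_ny_{m(n)})$ as translation by $s$. So the law of this pair is a joining of $\Omega_1$ and $t_n\Omega_2$. Call its operator $\Phi_n$. The functions
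$$h_i=U_{M_1^nv_i}F-F,\qquad h_i'=U_{M_1^nv_i}F'-F'$$
have range $R$ on these two systems. Since $h-\Phi_nh'$ is the conditional expectation of $h-\Phi h'$ given $x_n$, its norm is at most $|F-\Phi F'|_n$. By \eqref{cocycle}, each $U_{M_1^{n+1}v_j}F-F$ has the form $\Lambda h$ of Proposition \ref{key}. By \eqref{bigreturn}, as a function of $x_n$, it vanishes on a set $x+B_L$.

Let $\tau$ be such that $\Omega_1$ and $t(\tau)\Omega_2$ are $E$-disjoint. Then \eqref{onescale} holds, with some $K$, for all large $n$ such that $\tau_n$ is in some neighborhood of $\tau$. Otherwise it would fail with $K=k$ along a sequence $n_k\to\infty$ with $\tau_{n_k}\to\tau$, contradicting Proposition \ref{key}. By Proposition \ref{ae}, finitely many of these neighborhoods cover more than half of the measure of $G_*$. This proves the claim.

\medskip\noindent{\em Step 2: a block of scales.} The spectral subspaces of $\Phi^*\Phi$ for the intervals $[c^2,1]$, $c>0$, are translation invariant. Together with $\ker\Phi$, they span $L^2(\hO_2)$. So we may assume that $g$ lies in one of them. With $f=\Phi g$, we then have $\|Dg\|\le c^{-1}\|Df\|$ for every linear combination $D$ of translations. Apply Step 1 with $\eps(1+c^{-1})=1/(4C)$.

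Let $\delta>0$. We shall choose, in this order, a block length $T$, approximations $\tilde f,\tilde g$ of $f,g$ of finite range at some level, and a first level $n_0$. We take $n_0$ so large that, for $n\ge n_0$, Step 1 applies and $\tilde f,\tilde g$ have range $1/2$ at levels $n$ and $m(n)$ respectively. Put $n_j=n_0+jT$ and
$$
\Pi_1=I,\qquad\Pi_{j+1}=\Pi_j\prod_{i=1}^N\frac{I+U_{M_1^{n_j}v_i}}2\qquad(j\ge1).
$$
The operator $\Pi_j$ is an average of translations of length at most $2\lambda_1^{n_{j-1}}\sum|v_i|$. Choose an integer $T_0\ge0$ with $\lambda_1^{T_0}\ge4\sum|v_i|$. For $n\ge n_{j-1}+T_0$, the functions $F=\Pi_j\tilde f$ and $F'=\Pi_j\tilde g$ have the ranges required in Step 1, because $\lambda_2^{m(n)}\ge\lambda_1^n$.

Fix $j\ge1$ and put
$$\alpha_n=|\Pi_jf|_n,\qquad\beta_n=|\Pi_j(f-\tilde f)|_n+|\Pi_j(g-\tilde g)|_n .$$
Always $\alpha_{n+1}\le C\alpha_n$ and $\beta_{n+1}\le C\beta_n$. Moreover
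$$|F|_n+|F'|_n\le(1+c^{-1})\alpha_n+\beta_n,\qquad|F-\Phi F'|_n\le\beta_n .$$
So if $n\ge n_{j-1}+T_0$ and $\tau_n\in\mathcal U$, then \eqref{onescale} gives
$$\alpha_{n+1}\le\frac{\alpha_n}{4C}+(\eps+K+C)\beta_n .$$
For large $T$, Lemma \ref{scales}(b) shows that this holds for at least half of the $n$ in $[n_{j-1}+T_0,n_j)$. Iterating over $[n_{j-1},n_j)$, we obtain a coefficient at most $C^{T_0}2^{-(T-T_0)}$ in front of $\alpha_{n_{j-1}}$. Fix $T$ so that this is at most $\delta$. Then, for all $j\geq1$,
\begin{equation}\label{block}
|\Pi_jf|_{n_j}\le\delta|\Pi_jf|_{n_{j-1}}+K'\big(|\Pi_j(f-\tilde f)|_{n_{j-1}}+|\Pi_j(g-\tilde g)|_{n_{j-1}}\big),
\end{equation}
where $K'$ does not depend on $j$, $\tilde f$, $\tilde g$ or $n_0$. Now choose $\tilde f,\tilde g$ with $K'(\|f-\tilde f\|+\|g-\tilde g\|)\le\delta$.

\medskip\noindent{\em Step 3: summation.} For real numbers $a_i$ we have
$$\max_i\sin^2a_i\le1-\prod_i\cos^2a_i\le\sum_i\sin^2a_i.$$
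By the spectral theorem, every $\phi\in L^2(\rho)$ therefore satisfies
\begin{equation}\label{tele}
4\big(\|\Pi_j\phi\|^2-\|\Pi_{j+1}\phi\|^2\big)\le|\Pi_j\phi|_{n_j}^2\le4N\big(\|\Pi_j\phi\|^2-\|\Pi_{j+1}\phi\|^2\big).
\end{equation}
Since $|\Pi_{j+1}\phi|_{n_j}\le|\Pi_j\phi|_{n_j}$, the upper bound gives
$$\sum_{j\ge1}|\Pi_j\phi|_{n_{j-1}}^2\le|\phi|_{n_0}^2+\sum_{j\ge1}|\Pi_j\phi|_{n_j}^2\le8N\|\phi\|^2.$$
Take the $\ell^2$ norm over $j$ in \eqref{block}, and use the lower bound in \eqref{tele}. With
$$\omega(\xi)=\prod_{j\ge1}\prod_{i=1}^N\cos^2(\pi\,\xi\cdot M_1^{n_j}v_i),$$
we obtain
$$
4\int(1-\omega)\,d\sigma_f\le\sum_{j\ge1}|\Pi_jf|_{n_j}^2\le8N\delta^2(\|f\|+1)^2 .
$$
If $\omega(\xi)>0$, then $\dist(\xi\cdot M_1^{n_j}v_i,\ZZ)\to0$ for each $i$. These numbers depend only on the projection of $\xi$ to $\tE$, where Lemma \ref{discrete} applies with $\theta=\lambda_1^T$. So $\{\omega>0\}$ lies in countably many cosets of $\tE^\perp\subseteq W$. Consequently
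$$\|f-P_Ef\|^2\le\sigma_f\{\omega=0\}\le2N\delta^2(\|f\|+1)^2 .$$
As $\delta$ is arbitrary, $f=P_Ef$. \qed

\subsection{Proof of Corollary \ref{cor}}
Here $P_E$ is the conditional expectation on the Kronecker factor, so the first assertion is Theorem \ref{main}. For a function $f$ on a common factor, the relatively independent joining over that factor gives $\|f\|^2=\|P_Ef\|^2$. So the factor has pure point spectrum. Eigenfunctions with different eigenvalues are orthogonal in every joining, while a common non zero eigenvalue gives a non trivial common factor. This proves the criterion for disjointness. Finally, every invariant probability measure on $\Omega_1\times\Omega_2$ is a joining, and $\mu_1\times\mu_2$ has full support. \qed

\subsection{Proof of Theorem \ref{words}}
Let $\zeta_1,\zeta_2$ be the substitutions and $\lambda_1,\lambda_2$ their Perron eigenvalues. Let $\Omega_i^{(n)}$ be the space of tilings of $\RR$ whose sequence of labels is in the subshift of $\zeta_i$, the tile $a$ having length $\lambda_i^{-n}|\zeta_i^n(a)|$. These lengths have positive limits, which define a self-similar tiling system $\Omega_i$ with $M_i=\lambda_i$. Here $E=\RR$. Rescaling each tile affinely shows that $\Omega_i^{(n)}\to\Omega_i$ in the sense of Section \ref{defs}. The substitution maps $\Omega_i^{(n+1)}$ onto $\Omega_i^{(n)}$, multiplying translations by $\lambda_i$. We take the inverse limit of these maps as $\hO_i$.

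Call a non empty word $w$ a return word if $w$, followed by its own first letter, appears in the subshift of $\zeta_1$. The substitution $\zeta_1$ maps return words to return words. Choose return words $w_1,\dots,w_N$ whose vectors of letter counts generate the same group as those of all return words.

We repeat the proof of Theorem \ref{main} with $|\zeta_1^n(w_i)|$ in place of $M_1^nv_i$. The numbers $v_i^{(n)}=\lambda_1^{-n}|\zeta_1^n(w_i)|$ have positive limits, and we use $\sup_nv_i^{(n)}$ in place of $|v_i|$. Each $|\zeta_1^{n+1}(w_j)|$ is a combination of the $|\zeta_1^n(w_i)|$ with integer coefficients independent of $n$. So \eqref{cocycle} holds at each level, with fixed signs and indices, and with translations which converge as $n\to\infty$. After passing to a power of $\zeta_1$, formula \eqref{bigreturn} holds in every $\Omega_1^{(n)}$, with $\lambda_1v_i^{(n+1)}$ in place of $M_1v_i$. In Step 1, we apply Proposition \ref{ae} to $\Omega_1$ and $\Omega_2$, and Proposition \ref{key} to
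$$\Omega_1^{(n_k)}\to\Omega_1,\qquad t_{n_k}\Omega_2^{(m(n_k))}\to t(\tau)\Omega_2 .$$
Steps 2 and 3 are unchanged.

Thus, for every joining of $\Omega_1^{(0)}$ and $\Omega_2^{(0)}$, the range of $\Phi$ lies in the closed span of the eigenfunctions. These two flows are the unit suspensions of the subshifts. Suspend a joining of the subshifts and consider the time one map. We find that each $\Phi g$ has a relatively compact orbit under the shift. Hence it is measurable with respect to the Kronecker factor. \qed

\section{Proof of Theorem \ref{top}}\label{prooftop}

We transfer local periods from one hierarchy to the other, as Krebs \cite{Kr} does for Cobham's theorem (see also \cite{BFY,CS2}). Let $\pi_i:\hO_i\to Z$ be the factor maps. Put $\|u\|_Z=\sup_z\dist(z+u,z)$, which is subadditive in $u$.

We use two remarks. First, by uniform continuity, for fixed $\delta>0$,
\begin{equation}\label{unif}
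\sup\{\dist(\pi_ix,\pi_ix'):x_n[\delta]=x_n'[\delta]\}\to0\qquad(n\to\infty).
\end{equation}
Second, if $R'<R$, a relation $(x+s)[R]=x[R]$ implies $(x'+s)[R']=x'[R']$ for all tilings $x'$ close enough to $x$.

\subsection{Proof of (i)}
By Proposition \ref{ae}, there is $t\in t(G)$ such that $\Omega_1$ and $t\Omega_2$ are disjoint. Their product is then minimal. Choose $n_k,m_k\to\infty$ with $t_k=M_1^{-n_k}M_2^{m_k}\to t$. We first show that
\begin{equation}\label{rigid}
\|M_1^{n_k}v\|_Z\to0\quad\text{for every return vector $v$ of $\Omega_1$.}
\end{equation}
Put $u_k=M_1^{n_k}v=M_2^{m_k}t_k^{-1}v$, and let $z_k=\pi_1x^k=\pi_2y^k$ be arbitrary points of $Z$. Passing to a subsequence, assume that $x^k_{n_k}\to x$ and $y^k_{m_k}\to y$. Let $R=|t^{-1}v|+3$. By minimality of the product, there is $s$ with the following two properties. We have $(y+s)[R]=y[R]$. In $x+ts$, the origin is interior to a tile whose translate by $v$ is also a tile.

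Put $z_k'=z_k+M_2^{m_k}s$. By the first property and the two remarks, $\dist(z_k,z_k')$ and $\dist(z_k+u_k,z_k'+u_k)$ tend to $0$. By the second property, so does $\dist(z_k',z_k'+u_k)$. Hence $\dist(z_k,z_k+u_k)\to0$, which proves \eqref{rigid}.

Next we make \eqref{rigid} uniform over a relatively dense set. Let $V$ be the real span of the eigenvalues of $\Omega_1$. If $\xi$ is an eigenvalue, so is $M_1^*\xi$. Hence the similarity $M_1$ preserves $V^\perp$ and $V$. By Corollary \ref{cor}, $Z$ has pure point spectrum for its unique invariant measure, which has full support. So $V^\perp$ acts trivially on $Z$. We may assume $V\ne\{0\}$, since otherwise $Z$ is a point.

Choose a basis $(\xi_i)$ of $V$ consisting of eigenvalues. For $R>0$ let
$$\mathcal R=\{v:(x+v)[R]=x[R]\text{ for some }x\in\Omega_1\}.$$
This is a relatively dense set of return vectors, and $M_1\mathcal R\subseteq\mathcal R$. The eigenfunctions are continuous. So by taking $R$ large, we can make all the numbers $\xi_i\cdot M_1^jv$, with $j\ge0$ and $v\in\mathcal R+\mathcal R$, as close to $\ZZ$ as we wish. By Lemma \ref{discrete}, the projection of $\mathcal R+\mathcal R$ to $V$ is then uniformly discrete. So there is a finite set $F\subseteq\mathcal R+\mathcal R$ with
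$$(\mathcal R+\mathcal R)\cap B_{L(R)}\subseteq F+V^\perp.$$

Let $v\in\mathcal R$, $x\in\hO_1$ and $n\geq0$. Choose $u\in B_{L(R)}$ with $(x_n+u)[R]=(x_n+v)[R]$. Then $u-v\in\mathcal R$, so $u\in F+V^\perp$. By \eqref{unif},
$$\sup_{v\in\mathcal R}\|M_1^nv\|_Z\le\max_{u\in F}\|M_1^nu\|_Z+o(1).$$
By \eqref{rigid}, the right side tends to $0$ along $(n_k)$. Thus $\{u:\|u\|_Z<\eps\}$ is relatively dense for each $\eps>0$. This is uniform almost periodicity, which is equivalent to equicontinuity. \qed

\subsection{Proof of (ii)}
Suppose that $M_1$ and $M_2$ have no common positive power. Then $W\ne\RR^d$, so $t(G)$ is uncountable by Lemma \ref{scales}(c). Let $\Gamma_i$ be the countable group generated by the return vectors of $\Omega_i$. The set $\Gamma_1\cap t\Gamma_2$ spans $\RR^d$ for only countably many $t$. Choose $t\in t(G)$ for which it is orthogonal to a unit vector $\nu$. Choose $n_k,m_k\to\infty$ with $t_k=M_1^{-n_k}M_2^{m_k}\to t$.

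Take $x,y$ with $\pi_1x=\pi_2y=z$. We may assume that $x_{n_k}\to x^*$ and $y_{m_k}\to y^*$. Let $R=L(2)+3$, where $L(\cdot)$ refers to $\Omega_1$. Among the points $(x^*+j\nu,ty^*+j\nu)$, $j\in\NN$, there are two as close as we wish. So there are $s\in\RR^d$, $v\in\Gamma_1$ and $w\in\Gamma_2$ with
$$(x^*+s+v)[R]=(x^*+s)[R],\qquad(ty^*+s+tw)[R]=(ty^*+s)[R],$$
where $v$ and $tw$ are within $1/4$ of the same non zero integer multiple of $\nu$. Since $v\cdot\nu\ne0$, we have $v\ne tw$. Hence the vectors $u_k=M_1^{n_k}(v-t_kw)$ tend to infinity.

By the two remarks, uniformly in $|s'|\le L(2)$, both points
$$z+M_1^{n_k}(s+s'+t_kw)\quad\text{and}\quad z+M_1^{n_k}(s+s'+v)$$
are at distance $o(1)$ from $z+M_1^{n_k}(s+s')$. The second is the translate of the first by $u_k$. Every $x'\in\hO_1$ satisfies $x'_{n_k}[2]=(x_{n_k}+s+s'+t_kw)[2]$ for some such $s'$, and $|v-t_kw|\le1$ for large $k$. So \eqref{unif} gives $\|u_k\|_Z\to0$.

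Now we use that $z$ is a tiling. Fix a large $k$. For each $a\in\RR^d$ there is a uniformly small vector $r(a)$ with $(z+a+u_k+r(a))[1]=(z+a)[1]$. If $|a-a'|\le1$, a tile of $z$ containing $a$ reappears in $z$ translated by $u_k+r(a)$, and also by $u_k+r(a')$. These two tiles have overlapping interiors, so $r(a)=r(a')$. Thus $r$ is constant, and $u_k+r$ is a non zero period of $z$. By minimality it is a period of every tiling in $Z$, a contradiction. \qed

\section{Examples and remaining questions}\label{examples}

In general the space $E$ in Theorem \ref{main} cannot be enlarged. Let $X_0$ be a self-similar tiling system on $\RR$, with expansion $5$, whose spectrum is not pure point. Let $X_1,X_2$ be self-similar tiling systems on $\CC$ with expansions $5$ and $3+4i$. For $\Omega_i=X_0\times X_i$ we have $E=\{0\}\times\CC$, and $X_0$ is a common factor. This also shows that, for $d=3$, independence cannot be replaced in Corollary \ref{cor} or Theorem \ref{top}(i) by the absence of a common power.

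Theorem \ref{top} does not extend to self-affine tilings. Take non periodic self-similar tilings of $\RR$ with stretching factors $2$ and $3$. Their product admits both expansions $\operatorname{diag}(2,3)$ and $\operatorname{diag}(4,3)$, whose determinants are multiplicatively independent.

Both parts of Theorem \ref{top} fail even if every eigenvalue of one expansion is multiplicatively independent of every eigenvalue of the other. We adapt a construction found in \cite{CP,CS1}. For $j\in\ZZ^2\setminus\{0\}$, let $c(j)$ be the parity of the largest $n$ with $j\in2^n\ZZ^2$, and put $c(0)=0$. This coloring has no non zero period. Let $M=4^kA$ with $A\in GL_2(\ZZ)$, and let $D=M[-\frac12,\frac12)^2\cap\ZZ^2$. Then
$$c(Mj)=c(j),\qquad c(Mj+r)=c(r)\quad(r\in D\setminus\{0\}).$$
Let $T$ be the non empty compact set with $MT=T+D$. It is the closure of its interior, and its integer translates cover the plane with almost everywhere constant multiplicity \cite{LW}. For large $k$ it lies in a small neighborhood of $[-\frac12,\frac12]^2$, so this multiplicity is $1$. Giving $T+j$ the label $c(j)$, we obtain a self-affine tiling generated by a primitive substitution with expansion $M$. For every $A$, its tiling system is conjugate to the suspension of the infinite subshift generated by $c$, which is not equicontinuous. It remains to take $A=I$ and $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.

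This example has pure point spectrum. We do not know whether Corollary \ref{cor} holds for self-affine tilings under the above condition on eigenvalues. For similarities with $\{0\}\neq E\ne\RR^d$, we also leave open whether $E$ acts equicontinuously on every common topological factor.

\begin{thebibliography}{BDM}

\bibitem[BDM]{BDM} X. Bressaud, F. Durand, A. Maass, {\em Necessary and sufficient conditions to be an eigenvalue for linearly recurrent dynamical Cantor systems}, J. London Math. Soc. 72 (2005).

\bibitem[BFY]{BFY} \'A. Bustos-Gajardo, R. Fokkink, R. Yassawi, {\em Cobham's theorem for the Gaussian integers}, arXiv:2510.01440.

\bibitem[BK]{BK} J. Byszewski, J. Konieczny, {\em A density version of Cobham's theorem}, Acta Arith. 192 (2020).

\bibitem[CP]{CP} C. Cabezas, S. Petite, {\em Large normalizers of $\ZZ^d$-odometers systems and realization on substitutive subshifts}, arXiv:2309.10156.

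\bibitem[Ch]{Ch} J. Chaika, {\em Every ergodic transformation is disjoint from almost every interval exchange transformation}, Ann. of Math. 175 (2012).

\bibitem[CS1]{CS1} F. L. Chiera, T. Safer, {\em A Cobham theorem for expansive bases in orders of number fields}, arXiv:2611.27882.

\bibitem[CS2]{CS2} F. L. Chiera, T. Safer, {\em Cobham's theorem for expanding similarities}, arXiv:2612.36991.

\bibitem[Co]{Co} A. Cobham, {\em On the base-dependence of sets of numbers recognizable by finite automata}, Math. Systems Theory 3 (1969).

\bibitem[CD]{CD} M. I. Cortez, F. Durand, {\em Self-similar tiling systems, topological factors and stretching factors}, Discrete Comput. Geom. 40 (2008).

\bibitem[Du]{Du} F. Durand, {\em Cobham's theorem for substitutions}, J. Eur. Math. Soc. 13 (2011).

\bibitem[Gl]{Gl} E. Glasner, {\em Ergodic theory via joinings}, Math. Surveys Monogr. 101, Amer. Math. Soc., 2003.

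\bibitem[HRS]{HRS} C. Holton, C. Radin, L. Sadun, {\em Conjugacies for tiling dynamical systems}, Comm. Math. Phys. 254 (2005).

\bibitem[Ho1]{Ho1} B. Host, {\em Valeurs propres des syst\`emes dynamiques d\'efinis par des substitutions de longueur variable}, Ergodic Theory Dynam. Systems 6 (1986).

\bibitem[Ho2]{Ho2} B. Host, {\em Ergodic seminorms for commuting transformations and applications}, Studia Math. 195 (2009).

\bibitem[Ka]{Ka} T. Kamae, {\em Mutual singularity of spectra of dynamical systems given by ``sums of digits'' to different bases}, Ast\'erisque 49 (1977).

\bibitem[Ko]{Ko} J. Konieczny, {\em An asymptotic version of Cobham's theorem}, arXiv:2209.09588.

\bibitem[Kr]{Kr} T. Krebs, {\em A more reasonable proof of Cobham's theorem}, Internat. J. Found. Comput. Sci. 32 (2021).

\bibitem[LW]{LW} J. C. Lagarias, Y. Wang, {\em Integral self-affine tiles in $\RR^n$. I. Standard and nonstandard digit sets}, J. London Math. Soc. 54 (1996).

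\bibitem[LMS]{LMS} J.-Y. Lee, R. V. Moody, B. Solomyak, {\em Consequences of pure point diffraction spectra for multiset substitution systems}, Discrete Comput. Geom. 29 (2003).

\bibitem[Pr]{Pr} B. Praggastis, {\em Numeration systems and Markov partitions from self similar tilings}, Trans. Amer. Math. Soc. 351 (1999).

\bibitem[Se]{Se} A. L. Semenov, {\em The Presburger nature of predicates that are regular in two number systems}, Siberian Math. J. 18 (1977).

\bibitem[So1]{So1} B. Solomyak, {\em Dynamics of self-similar tilings}, Ergodic Theory Dynam. Systems 17 (1997).

\bibitem[So2]{So2} B. Solomyak, {\em Eigenfunctions for substitution tiling systems}, Adv. Stud. Pure Math. 49 (2007).

\end{thebibliography}

\end{document}
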